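\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\Sob}{\mathrm{Sob}}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\CV}{\mathsf{CV}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\aform}{\mathfrak{a}}
\newcommand{\aseq}{\asymp_{\mathrm{a.s.}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Almost sure rate-unbiasedness for Gaussian processes\\ and its exact range for Mat\'ern models}
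\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian process model is rate-unbiased if the mean-square error that it presumes has the same order as the true one. Karvonen and Bachoc proved that scale estimation achieves this in expectation when the model is at least as smooth as the truth. They left open the almost sure statement and the case of undersmoothing Mat\'ern models. We address both. For arbitrary Sobolev kernels we prove almost sure rate-unbiasedness up to an optimal amount of undersmoothing. For Mat\'ern models on smooth convex domains we determine exactly when maximum likelihood and cross-validation are rate-unbiased, for every $L^p$-norm and every pair of smoothness parameters, with one design-dependent exception in dimension one. Whatever the true smoothness, maximum likelihood gives the order of the maximal mean-square error and cross-validation that of the integrated mean-square error. The latter holds on every bounded convex domain.
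\end{abstract}

\section{Introduction}

The error bars of a Gaussian process model are computed from a covariance kernel whose smoothness is usually a guess. If the guess is wrong, the model and the data-generating process induce singular measures and the classical theory of asymptotically optimal prediction~\cite{Stein1999} does not apply. One may still hope that estimating a scale parameter gives error bars of the right order. Karvonen and Bachoc~\cite{KB} call this property \emph{rate-unbiasedness}.

Let the model and the truth have Sobolev kernels of orders $\nu$ and $\nu_0$, and let the process be observed exactly at $n$ quasi-uniform points of a bounded convex set $D\subset\R^d$. The main result of~\cite[Thm.~3.3]{KB} is that
\begin{equation}\label{eq:KB}
\E\|\MSE_n(\cdot\mid\hat\sigma_n)\|_{L^p}\asymp\|\MSE_n^*\|_{L^p}\qquad\text{if } \nu_0\le\nu \text{ and } 0<p<\infty .
\end{equation}
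Here $\MSE_n^*$ is the true mean-square error and $\MSE_n(\cdot\mid\hat\sigma_n)$ is the one presumed after the scale has been set by maximum likelihood or cross-validation. Two problems are posed in~\cite{KB}: to remove the expectation, and to treat Mat\'ern models that undersmooth ($\nu_0>\nu$).

Theorem~\ref{thm:sob} shows that~\eqref{eq:KB} holds almost surely, and that it extends to $p=\infty$ and to $\nu_0<\nu+d/(2\max\{p,1\})$. For general Sobolev kernels this threshold cannot be raised. For Mat\'ern models we cover all $\nu_0$. Put
\begin{equation}\label{eq:Delta}
h=n^{-1/d},\quad s=\nu+\frac d2,\quad \Sigma_n=\sum_{k=1}^nk^{2(\nu-\nu_0)/d},\quad \Delta_n(p)=h^{2\nu_0}+h^{2s+1/p}\,\Sigma_n .
\end{equation}
Suppose that $\partial D$ is smooth and $(d,\nu)\ne(1,1/2)$. We prove that, for all $\nu_0>0$ and $1\le p\le\infty$,
\[
\|\MSE_n^*\|_{L^p}\asymp\Delta_n(p),\quad
\|\MSE_n(\cdot\mid\hat\sigma_{\CV,n})\|_{L^p}\asymp\Delta_n(1),\quad
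\|\MSE_n(\cdot\mid\hat\sigma_{\ML,n})\|_{L^p}\asymp\Delta_n(\infty),
\]
the last two both in expectation and almost surely. The second term of $\Delta_n(p)$ accounts for a boundary layer of width $h$, which the periodic models of~\cite{KB} lack. Theorem~\ref{thm:main} lists the resulting necessary and sufficient conditions for rate-unbiasedness. For $p\le1$ the boundary need not be smooth, so that cubes are covered.

Almost sure rates were known for the maximum likelihood estimator on closed manifolds~\cite{KKM} and under strong undersmoothing~\cite[Thm.~3.4]{KB}. Undersmoothing has been analysed for the Brownian motion prior~\cite{Naslidnyk} and for periodic kernels~\cite[Sec.~3.2]{KB}; see also~\cite{Chen,Petit}. Deterministic response functions are treated in~\cite{K2020}, and the robustness of cross-validation to misspecification was studied in~\cite{Bachoc2013}.

The obstacle to undersmoothing is that superconvergence theory for kernel interpolation~\cite{KSW,Schaback,Wenzel} requires boundary conditions that sample paths do not satisfy. The closest results without such conditions are Johnson's for surface splines of integer order $m$ on smooth domains. He showed that the $L^p$-approximation order is in general at most $m+1/p$ and that this order is attained for $1\le p\le2$~\cite{J98,J01,J04}. We need the Mat\'ern counterpart for real orders and up to $p=\infty$ (Theorem~\ref{thm:sup}), and lower bounds for every quasi-uniform design. We are not aware of earlier proofs of either. Our tools are domain perturbation in the manner of Savar\'e~\cite{Savare}, Grubb's theory of fractional boundary problems~\cite{Grubb15}, and decay estimates for inverses of matrices~\cite{Brandenburg,GL,KY}. On closed manifolds and for integer orders, related localisation results are in~\cite{HNW}.

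\subsection{Notation and conventions}

We write $a_n\lesssim b_n$ if $a_n\le Cb_n$ with $C$ independent of $n$, and $a_n\asymp b_n$ if also $b_n\lesssim a_n$. We write $a_n\aseq b_n$ if $0<\liminf a_n/b_n\le\limsup a_n/b_n<\infty$ almost surely. We set $[\omega]=(1+|\omega|^2)^{1/2}$ and $e_\omega(x)=e^{\mathrm i\omega\cdot x}$. Sums over $R$ run through $R=1,2,4,\dots$. The notation~\eqref{eq:Delta} is used throughout.

\section{Setting and preliminaries}

\subsection{Sobolev spaces and kernels}

Throughout, $D\subset\R^d$ is non-empty, bounded, open and convex. The sequence $(x_i)_{i=1}^\infty\subset D$ is \emph{quasi-uniform}, which means that
\[
\sup_{x\in D}\min_{i\le n}|x-x_i|\asymp\min_{i<j\le n}|x_i-x_j|\asymp h .
\]
The space $H^\alpha(D)$ consists of the restrictions of functions in $H^\alpha(\R^d)$. Its norm is $\|\cdot\|_\alpha$, so that $\|\cdot\|_0$ is the $L^2(D)$-norm. We write $K\in\Sob(\nu)$ if the reproducing kernel Hilbert space $H(K)$ is norm-equivalent to $H^{\nu+d/2}(D)$. The norm and inner product of $H(K)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The \emph{Mat\'ern kernels} of order $\nu$ are the Sobolev kernels
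\begin{equation}\label{eq:matern}
K(x,y)=\int_{\R^d}e_\omega(x-y)\rho(\omega)\,d\omega,\qquad \rho(\omega)=c\,(\kappa^2+|\omega|^2)^{-s},\qquad c,\kappa>0 .
\end{equation}

\subsection{Scale estimation and rate-unbiasedness}

The data are $\mathsf y_n=(X_0(x_i))_{i\le n}$, where $X_0$ is a centred Gaussian process with covariance $K_0\in\Sob(\nu_0)$. The model has covariance $\sigma^2K$ with $K\in\Sob(\nu)$. Here $\nu,\nu_0>0$. Let $\mathsf K_n$ and $\mathsf K_{0,n}$ be the two kernel matrices and $\mathsf k_n(x)=(K(x,x_i))_{i\le n}$. The predictor is $\mu_n(x)=\mathsf k_n(x)^\top\mathsf K_n^{-1}\mathsf y_n$. With $V_n(x)=K(x,x)-\mathsf k_n(x)^\top\mathsf K_n^{-1}\mathsf k_n(x)$, the presumed and true mean-square errors are
\[
\MSE_n(x\mid\sigma)=\sigma^2V_n(x)\quad\text{and}\quad \MSE_n^*(x)=\E[X_0(x)-\mu_n(x)]^2 .
\]
The maximum likelihood and leave-one-out cross-validation estimators are
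\[
\hat\sigma_{\ML,n}^2=\frac1n\mathsf y_n^\top\mathsf K_n^{-1}\mathsf y_n=\frac1n\sum_{k=1}^n\frac{(y_k-\mu_{k-1}(x_k))^2}{V_{k-1}(x_k)},\qquad
\hat\sigma_{\CV,n}^2=\frac1n\mathsf y_n^\top\mathsf G_n\mathsf y_n,
\]
where $\mathsf G_n=\mathsf K_n^{-1}(\diag\mathsf K_n^{-1})^{-1}\mathsf K_n^{-1}$. Recall that $1/(\mathsf K_n^{-1})_{kk}=V_{n\setminus k}(x_k)$ is the conditional variance at $x_k$ given the other $n-1$ observations.

\begin{definition}
Let $p\in(0,\infty]$. An estimator $\hat\sigma_n$ is \emph{rate-unbiased} with $p$ if $\E\|\MSE_n(\cdot\mid\hat\sigma_n)\|_{L^p}\asymp\|\MSE_n^*\|_{L^p}$. It is \emph{almost surely rate-unbiased} with $p$ if $\|\MSE_n(\cdot\mid\hat\sigma_n)\|_{L^p}\aseq\|\MSE_n^*\|_{L^p}$.
\end{definition}

\section{Asymptotic analysis}

\subsection{Sobolev kernels}\label{sec:sob}

The first theorem gives strong laws for the estimators. Note that $\Sigma_n$ has order $n^{1+2(\nu-\nu_0)/d}$, $\log n$ or $1$ according as $\nu_0<s$, $\nu_0=s$ or $\nu_0>s$. See Section~\ref{sec:pfsob} for the proofs of this subsection.

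\begin{theorem}\label{thm:est}
Let $K\in\Sob(\nu)$ and $K_0\in\Sob(\nu_0)$.
\begin{enumerate}
\item[(a)] We have $\E\hat\sigma_{\ML,n}^2\asymp\Sigma_n/n$. The ratio $\hat\sigma_{\ML,n}^2/\E\hat\sigma_{\ML,n}^2$ has almost surely a limit in $(0,\infty)$, which is one if $\nu_0\le s$.
\item[(b)] If $\nu_0<s$, then $\E\hat\sigma_{\CV,n}^2\asymp n^{2(\nu-\nu_0)/d}$ and $\hat\sigma_{\CV,n}^2/\E\hat\sigma_{\CV,n}^2\to1$ almost surely.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sob}
Let $K\in\Sob(\nu)$, $K_0\in\Sob(\nu_0)$ and $p\in(0,\infty]$. If $\nu_0\le\nu$ or $\nu_0<\nu+d/(2\max\{p,1\})$, then both estimators are rate-unbiased and almost surely rate-unbiased with $p$.
\end{theorem}

The threshold cannot be raised. For $p\le1$, Theorem~\ref{thm:main} shows that maximum likelihood fails from the threshold on. For $p>1$ we have the following.

\begin{proposition}\label{prop:sharp}
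If $p\in(1,\infty]$ and $\nu+d/(2p)<\nu_0<s$, then there is $K\in\Sob(\nu)$ for which neither estimator is rate-unbiased with $p$.
\end{proposition}

\subsection{Mat\'ern models}\label{sec:mat}

Now let $K$ be a Mat\'ern kernel. The true kernel is still an arbitrary element of $\Sob(\nu_0)$. Cross-validation then adapts to one half of a derivative more than maximum likelihood. For $d=1$ and $\nu=1/2$ the rate below agrees with that found for the Brownian motion prior in~\cite{Naslidnyk}. See Section~\ref{sec:pfmat} for the proofs of the next two theorems.

\begin{theorem}\label{thm:cv}
Let $K$ be a Mat\'ern kernel. For all $\nu,\nu_0>0$,
\[
\hat\sigma_{\CV,n}^2\aseq\E\hat\sigma_{\CV,n}^2\asymp\max\{n^{2(\nu-\nu_0)/d},\,n^{-1-1/d}\}.
\]
If $\nu_0<s+1/2$, then $\hat\sigma_{\CV,n}^2/\E\hat\sigma_{\CV,n}^2\to1$ almost surely.
\end{theorem}

\begin{theorem}\label{thm:mse}
Let $K$ be a Mat\'ern kernel.
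\begin{enumerate}
\item[(a)] Let $1\le p\le\infty$. Then $\|\MSE_n^*\|_{L^p}\lesssim\Delta_n(p)$ if $p=1$, or $d=1$, or $\partial D$ is $C^\infty$, or $\nu_0<\nu+1/2+d/(2p)$.
\item[(b)] If $1\le p\le\infty$ and $(d,\nu)\ne(1,1/2)$, then $\|\MSE_n^*\|_{L^p}\gtrsim\Delta_n(p)$.
\item[(c)] If $p<1$ and $\nu_0>s+1/2$, then $\|\MSE_n^*\|_{L^p}=o(h^{2s+1})$.
\end{enumerate}
\end{theorem}

The following characterisation is our main result.

\begin{theorem}\label{thm:main}
Let $K$ be a Mat\'ern kernel of order $\nu$ with $(d,\nu)\neq(1,1/2)$. Let $K_0\in\Sob(\nu_0)$ and $p\in(0,\infty]$. If $p>1$ and $d\ge2$, assume that $\partial D$ is $C^\infty$. Then each estimator is rate-unbiased with $p$ if and only if the corresponding condition below holds. The same is true of almost sure rate-unbiasedness.
\[
\begin{array}{l|llll}
 & 0<p<1 & p=1 & 1<p<\infty & p=\infty\\ \hline
\text{maximum likelihood} & \nu_0<\nu+\frac d2 & \nu_0<\nu+\frac d2 & \nu_0<\nu+\frac d2 & \text{always}\\[3pt]
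\text{cross-validation} & \nu_0\le\nu+\frac{d+1}2 & \text{always} & \nu_0\le\nu+\frac d2+\frac1{2p} & \nu_0<\nu+\frac d2
\end{array}
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:basic}(a) and Theorems~\ref{thm:est} and~\ref{thm:cv}, the presumed error has order $\Delta_n(\infty)$ for maximum likelihood and $\Delta_n(1)$ for cross-validation, in expectation and almost surely. For $p\ge1$ the true error has order $\Delta_n(p)$ by Theorem~\ref{thm:mse}. We have $\Delta_n(p)\asymp h^{\min\{2\nu_0,\,2s+1/p\}}$, except that $\Delta_n(\infty)\asymp h^{2s}\log(1+n)$ when $\nu_0=s$. This gives the last three columns. For $p<1$ we have $h^{2\nu_0}\lesssim\|\MSE_n^*\|_{L^p}\lesssim\Delta_n(1)$ by Lemma~\ref{lem:basic}(a) and H\"older's inequality. Together with Theorem~\ref{thm:mse}(c) this gives the first column.
\end{proof}

\begin{remark}\label{rem:exception}
The exception cannot be removed. Let $D=(0,1)$, $\nu=1/2$ and $\nu_0>2$. Between neighbouring points the predictor solves $u''=\kappa^2u$. Hence $\|\MSE_n^*\|_{L^1}\lesssim h^4+\delta_n^3$, where $\delta_n$ is the larger of the distances from $0$ and $1$ to the design. Quasi-uniformity permits $\liminf\delta_n/h=0$, while cross-validation presumes an error of order $h^3$ by Theorem~\ref{thm:cv}.
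\end{remark}

Smoothness of the boundary is used only in the following deterministic estimate, where $I_nf$ denotes the kernel interpolant. See Section~\ref{sec:pfsup} for the proof.

\begin{theorem}\label{thm:sup}
Let $K$ be a Mat\'ern kernel, and suppose that $d=1$ or that $\partial D$ is $C^\infty$. Then $\|f-I_nf\|_{L^\infty}\lesssim h^s\|f\|_s^{1/2}\|f\|_{s+d}^{1/2}$ for all $f\in H^{s+d}(D)$.
\end{theorem}

\section{Conclusion}

Scale estimation gives error bars of the right order along almost every sample path. For a Mat\'ern model, the better estimator depends on the loss: cross-validation tracks the integrated error and maximum likelihood the maximal error. Some questions remain open. For $p>1$ on non-smooth domains in dimension $d\ge2$, Theorem~\ref{thm:mse} gives the order of the true error only when $\nu_0<\nu+1/2+d/(2p)$, and we expect corners to matter beyond this range. We have not decided the endpoint of Theorem~\ref{thm:sob} for $1<p<\infty$. All results assume quasi-uniformity.

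\section{Proofs}

\subsection{Kernel interpolation}

Functions may be complex-valued. Put $\mathsf f_n=(f(x_i))_{i\le n}$ and $\mathsf c=\mathsf c(f)=\mathsf K_n^{-1}\mathsf f_n$. The interpolant is $I_nf=\sum_ic_iK(\cdot,x_i)$. Thus $\mu_n=I_nX_0$, and $I_n$ is an orthogonal projection in $H(K)$. Let $\rho_0(\omega)=[\omega]^{-2\nu_0-d}$. If $\ell$ is a finite linear combination of point evaluations, then norm-equivalence gives
\begin{equation}\label{eq:spec}
\E|\ell(X_0)|^2=\sup_{\|f\|_{H(K_0)}\le1}|\ell(f)|^2\asymp\int|\ell(e_\omega)|^2\rho_0(\omega)\,d\omega .
\end{equation}
We use the following standard facts.
\begin{itemize}
\item[(F1)] There is an extension operator $\Ext$ that is bounded from $H^\alpha(D)$ to $H^\alpha(\R^d)$ for all $\alpha\ge0$~\cite[Ch.~VI]{Stein1970}. Moreover, $\|e_\omega\|_\alpha\asymp[\omega]^\alpha$.
\item[(F2)] If $v\in H^s(D)$ vanishes at all but at most one of $x_1,\dots,x_n$, then $\|v\|_0\lesssim h^s\|v\|_s$ and $\|v\|_{L^\infty}\lesssim h^\nu\|v\|_s$~\cite[Thm.~4.1]{Arcangeli}.
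\item[(F3)] (Ingham's inequalities~\cite[Ch.~8]{KL}.) The integral of $|\sum_ia_ie_\omega(x_i)|^2$ over any ball of radius $t$ is $\lesssim(t+1/h)^d|\mathsf a|^2$. There is $C_0$ such that it is $\gtrsim t^d|\mathsf a|^2$ if $t\ge C_0/h$.
\item[(F4)] A smooth bump of height one and radius $\delta\le1$ has $H^\alpha$-norm $\lesssim\delta^{d/2-\alpha}$. Summing disjoint bumps gives, for each vector $\mathsf a$, a function $F_{\mathsf a}$ with $F_{\mathsf a}(x_i)=a_i$, $|F_{\mathsf a}|\le|\mathsf a|$ and $\|F_{\mathsf a}\|_{H^\alpha(\R^d)}\lesssim h^{d/2-\alpha}|\mathsf a|$.
\item[(F5)] If $Y$ is a non-negative quadratic form in independent standard normal variables with largest eigenvalue $\lambda_{\max}$, then $\mathbb P(|Y-\E Y|>2\sqrt{t\lambda_{\max}\E Y}+2t\lambda_{\max})\le2e^{-t}$~\cite[Lem.~1]{LM}.
\end{itemize}
Write $\tn{w}=\|w\|_{H^s(\R^d)}+h^{-s}\|w\|_{L^2(\R^d)}\asymp h^{-\nu}\|w(h\,\cdot)\|_{H^s(\R^d)}$. Multiplication by $\eta$ is bounded in this norm if $|\partial^\beta\eta|\lesssim h^{-|\beta|}$ for all $\beta$. By (F1) and (F2),
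\begin{equation}\label{eq:tn}
\tn{\Ext v}\lesssim\|v\|\quad\text{if $v\in H(K)$ vanishes at } x_1,\dots,x_n .
\end{equation}
Define seminorms by $S_\ML(f)^2=\mathsf f_n^*\mathsf K_n^{-1}\mathsf f_n=\|I_nf\|^2$ and $S_\CV(f)^2=\mathsf f_n^*\mathsf G_n\mathsf f_n$. For either estimator, $n\hat\sigma_n^2=S(X_0)^2$. The largest eigenvalue of this quadratic form is the supremum of $S(f)^2$ over the unit ball of $H(K_0)$.

\begin{lemma}\label{lem:basic}
Let $p\in(0,\infty]$.
\begin{enumerate}
\item[(a)] $V_{n-1}(x_n)\asymp V_{n\setminus k}(x_k)\asymp\|V_n\|_{L^p}\asymp h^{2\nu}$. Both $\MSE_{n-1}^*(x_n)$ and $\|\MSE_n^*\|_{L^p}$ are $\gtrsim h^{2\nu_0}$.
\item[(b)] The eigenvalues of $\mathsf K_n$ are $\gtrsim h^{2\nu}$ and those of $\mathsf K_{0,n}$ are $\gtrsim h^{2\nu_0}$.
\item[(c)] $h^\nu|\mathsf c(f)|\asymp S_\CV(f)\lesssim S_\ML(f)\lesssim\min\{\|f\|_s,\,h^{-\nu}|\mathsf f_n|\}$.
\item[(d)] $|I_nf(x)|\lesssim|\mathsf f_n|$ for all $x\in D$.
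\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is proved as in~\cite{KB}. The upper bounds are (F2). For the lower bounds, insert in~\eqref{eq:spec}, or in its analogue for $K$, a bump of radius $\asymp h$ that avoids the observed points. Such a bump can be centred at every point of a set of measure at least $|D|/2$. For (b), $|\mathsf a|^2=\sum_ia_iF_{\mathsf a}(x_i)\le(\mathsf a^\top\mathsf K_n\mathsf a)^{1/2}\|F_{\mathsf a}\|$, and likewise for $K_0$. Part (c) follows from (a), (b), $S_\CV^2=\sum_kV_{n\setminus k}(x_k)|c_k|^2$ and $S_\ML^2=\mathsf c^*\mathsf K_n\mathsf c$. For (d), put $F=F_{\mathsf f_n}$ and note that $|I_nF(x)|\lesssim|F(x)|+h^\nu\|F\|$.
\end{proof}

Define $m_R(x)=\int_{|\omega|\le R}|e_\omega(x)-I_ne_\omega(x)|^2d\omega$. By~\eqref{eq:spec}, $\MSE_n^*\asymp\sum_RR^{-2\nu_0-d}m_R$. By Lemma~\ref{lem:basic}(d) the weights of the linear functional $f\mapsto I_nf(x)$ are bounded in $\ell^2$, so (F3) gives $m_R\lesssim R^d$ for $R>1/h$. Hence, for $1\le p\le\infty$,
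\begin{equation}\label{eq:dyadic}
\|\MSE_n^*\|_{L^p}\lesssim h^{2\nu_0}+\sum_{R\le1/h}R^{-2\nu_0-d}\|m_R\|_{L^1}^{1/p}\|m_R\|_{L^\infty}^{1-1/p}.
\end{equation}
To bound $m_R(x)$ we use duality. It is the supremum of $|f(x)-I_nf(x)|^2$ over $f=\int_{|\omega|\le R}\phi(\omega)e_\omega\,d\omega$ with $\|\phi\|_{L^2}=1$, and every such $f$ satisfies $\|f\|_\alpha\lesssim R^\alpha$.

\subsection{Proofs for Section~\ref{sec:sob}}\label{sec:pfsob}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
\emph{Expectations.} By Lemma~\ref{lem:basic}(c), both seminorms satisfy $S(e_\omega)\lesssim\min\{[\omega],1/h\}^s$. Therefore $\E S(X_0)^2\lesssim\sum_{R\le1/h}R^{2(s-\nu_0)}\asymp\Sigma_n$ by~\eqref{eq:spec}. The sequential formula for $\hat\sigma^2_{\ML,n}$ and Lemma~\ref{lem:basic}(a) give $\E S_\ML(X_0)^2\gtrsim\Sigma_n$.

The eigenvalues of $\mathsf G_n$ are $\lesssim h^{-2\nu}$, and $\tr\mathsf G_n\ge\tr\mathsf K_n^{-1}\gtrsim nh^{-2\nu}$. By Lemma~\ref{lem:basic}(b) and the monotonicity of eigenvalues, $S_\CV(X_0)^2$ stochastically dominates a multiple of $h^{2\nu_0}\mathsf z^\top\mathsf G_n\mathsf z$, where $\mathsf z$ is standard normal. By (F5) and the Borel--Cantelli lemma, for every $\nu_0$,
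\begin{equation}\label{eq:bulk}
S_\CV(X_0)^2\gtrsim h^{2(\nu_0-s)}\quad\text{in expectation, and almost surely for large } n .
\end{equation}
This proves the claims about expectations.

\emph{Concentration.} If $\nu_0\ge\nu$, then $\lambda_{\max}\lesssim1$ by Lemma~\ref{lem:basic}(c). If $\nu_0<\nu$, split the integral in~\eqref{eq:spec} at $|\omega|=1/h$. Use the analogue of~\eqref{eq:spec} for $K$ on the inner part and (F3) on the outer part. With Lemma~\ref{lem:basic}(b) this gives
\[
\mathsf a^\top\mathsf K_{0,n}\mathsf a\lesssim h^{2(\nu_0-\nu)}\mathsf a^\top\mathsf K_n\mathsf a+h^{2\nu_0}|\mathsf a|^2\lesssim h^{2(\nu_0-\nu)}\mathsf a^\top\mathsf K_n\mathsf a,
\]
a comparison of a kind also used in~\cite{Wenzel}. So $\lambda_{\max}\lesssim h^{2(\nu_0-\nu)}$. For $\nu_0<s$ the ratio $\E S(X_0)^2/\lambda_{\max}$ thus grows at least as a power of $n$, and (F5) yields the strong laws.

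The sequence $Y_n=S_\ML(X_0)^2$ is non-decreasing and almost surely positive. If $\nu_0>s$, its mean is bounded, so it has a finite positive limit. If $\nu_0=s$, then $\E Y_n\to\infty$ with increments $\MSE^*_{n-1}(x_n)/V_{n-1}(x_n)\lesssim1$. Let $n_j$ be the first $n$ with $\E Y_n\ge j$. Then $Y_{n_j}/j\to1$ almost surely by (F5), and monotonicity gives $Y_n/\E Y_n\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sob}]
By Theorem~\ref{thm:est} and Lemma~\ref{lem:basic}(a), it suffices to show that $\|\MSE_n^*\|_{L^p}\lesssim h^{2\nu_0}$ for $p\ge1$. If $\nu_0=\nu$, then $\MSE_n^*\asymp V_n$ by norm-equivalence. Otherwise use (F2), which gives $\|m_R\|_{L^1}\lesssim R^d(hR)^{2s}$ and $\|m_R\|_{L^\infty}\lesssim R^d(hR)^{2\nu}$. The sum in~\eqref{eq:dyadic} is then $\lesssim\sum_{R\le1/h}R^{-2\nu_0}(hR)^{2\nu+d/p}\lesssim h^{2\nu_0}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
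Take any $K\in\Sob(\nu)$. A bump between the points shows that $\mathrm{Id}-I_n\colon H(K)\to L^{2p}$ has norm $\gtrsim h^{\nu+d/(2p)}$. By uniform boundedness there is a real $\phi\in H(K)$ for which $h^{-\nu_0}\|\phi-I_n\phi\|_{L^{2p}}$ is unbounded. The kernel $K'=K+\phi\otimes\phi$ is also in $\Sob(\nu)$, and its interpolant is
\[
I_n'f=I_nf+t_n(\phi-I_n\phi),\qquad t_n=\frac{\langle I_nf,\phi\rangle}{1+\|I_n\phi\|^2}.
\]
Choose $f\in C^\infty(\bar D)$ with $\langle f,\phi\rangle\ne0$. Then $t_n$ has a non-zero limit. By~\eqref{eq:spec}, $h^{-2\nu_0}\|\MSE_n^*\|_{L^p}$ is unbounded for $K$ or for $K'$. The presumed errors have order $h^{2\nu_0}$ by Theorem~\ref{thm:est}.
\end{proof}

\subsection{Boundary effects for Mat\'ern kernels}

From now on $K$ is given by~\eqref{eq:matern}. Put $\bar s=\min\{s,1\}$ and fix $\gamma\in(1/2,\bar s)$. If $\nu_0>s+1/2$, we also require $\gamma<\nu_0-s$.

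For $f\in H(K)$ let $\tilde f(\omega)=\langle f,e_\omega\rangle$. For $w=\int\hat w(\omega)e_\omega\,d\omega\in H^s(\R^d)$ we have
\begin{equation}\label{eq:iso}
\|f\|^2=\int|\tilde f|^2\rho,\qquad \langle f,w|_D\rangle=\int\tilde f\,\overline{\hat w},
\end{equation}
and $f^\sharp=\int\tilde f(\omega)\rho(\omega)e_\omega\,d\omega$ extends $f$ to $\R^d$. These statements are immediate for linear combinations of the $K(\cdot,x)$ and follow in general by density. Define the seminorms
\[
T_f(t)^2=\int_{|\omega|>t}|\tilde f|^2\rho,\quad
M_f(z)^2=\int|e^{\mathrm i\omega\cdot z}-1|^2|\tilde f|^2\rho,\quad
N_\delta(f)^2=\int\min\{1,\delta[\omega]\}^{2\bar s}|\tilde f|^2\rho .
\]

\begin{lemma}\label{lem:super}
For $f\in H(K)$ we have $\|f-I_nf\|+S_\CV(f)\lesssim N_h(f)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:iso} and the Cauchy--Schwarz inequality, $|\langle f,w|_D\rangle|\lesssim N_h(f)\tn{w}$. For $v=f-I_nf$, estimate~\eqref{eq:tn} gives $\|v\|^2=\langle f,v\rangle\lesssim N_h(f)\|v\|$. Moreover, $|\mathsf c|^2=\langle f-v,F_{\mathsf c}\rangle\lesssim N_h(f)h^{-\nu}|\mathsf c|$.
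\end{proof}

Take a ball inscribed in $D$ that touches $\partial D$, and move the origin to a point of contact. By convexity there is a unit vector $\theta$ such that $D\subset\{\theta\cdot x>0\}$ and the ball has centre $a_0=r_0\theta$ and radius $r_0$. For $a\in\bar D$ and $0<\tau\le1/2$, the map $\phi_{a,\tau}(x)=x+\tau(a-x)$ sends $D$ into $D$. Let $U_{a,\tau}$ be the adjoint in $H(K)$ of $f\mapsto f\circ\phi_{a,\tau}$. Then
\begin{equation}\label{eq:U}
\widetilde{U_{a,\tau}f}(\omega)=e^{-\mathrm i\tau a\cdot\omega}\tilde f((1-\tau)\omega).
\end{equation}
Uniformly in $\omega$ we have $(1-\tau)^{-d}\rho(\omega/(1-\tau))=\rho+\tau\dot\rho+O(\tau^2\rho)$, where $|\dot\rho|\lesssim\rho$. Define
\[
B_a(f)=\int|\tilde f|^2\dot\rho+2\operatorname{Re}\langle f,(x-a)\cdot\nabla f\rangle .
\]
This form plays the part of the boundary term in a Rellich--Pohozaev identity.

\begin{lemma}\label{lem:dil}
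For $a,a'\in\bar D$ and $0<\delta\le1$,
\begin{align}
\|U_{a,\tau}f-f\|^2&=\tau B_a(f)+O(\tau^2\|f\|_s\|f\|_{s+2}),\label{eq:B}\\
M_f\big(\tfrac{\tau}{1-\tau}(a-a')\big)&=(1+O(\tau))\|U_{a,\tau}f-U_{a',\tau}f\|,\label{eq:M}\\
N_\delta(f)^2&\lesssim\delta\min\{\|f\|_s\|f\|_{s+1},\,\|f\|_{s+\gamma}^2\},\label{eq:N1}\\
N_\delta(f)^2&\lesssim\delta B_{a_0}(f)+\delta^{2\gamma}\|f\|_s^{2-\gamma}\|f\|_{s+2}^\gamma .\label{eq:N2}
\end{align}
The form $B_a$ is non-negative. It extends to a continuous quadratic form on $H^{s+\gamma}(D)$, on which $\tau^{-1}\|U_{a,\tau}f-f\|^2\to B_a(f)$ as $\tau\to0$.
\end{lemma}
\begin{proof}
Expanding the square gives
\[
\|U_{a,\tau}f-f\|^2=\big(\|U_{a,\tau}f\|^2-\|f\|^2\big)+2\operatorname{Re}\langle f,f-f\circ\phi_{a,\tau}\rangle .
\]
Apply~\eqref{eq:U} to the first term and Taylor's formula in $\tau$ to the second. The second-order expansion gives~\eqref{eq:B}, and hence $B_a\ge0$. The first-order expansion gives
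\begin{equation}\label{eq:first}
\|U_{a,\tau}f-f\|^2\lesssim\tau\|f\|_s\|f\|_{s+1}.
\end{equation}
Equation~\eqref{eq:M} follows from~\eqref{eq:U} by a change of variables.

Since $B_a$ is affine in $a$ and non-negative, $B_a\le2B_{a_0}$ when $|a-a_0|\le r_0$. Averaging over $z$ shows that $T_f(R)\lesssim\sup_{|z|\le1/R}M_f(z)$. Use~\eqref{eq:M} with $a'=a_0$ and $|a-a_0|=r_0$, and recall that $T_f\le\|f\|$. We obtain
\begin{gather*}
T_f(R)^2\lesssim R^{-1}\|f\|_s\|f\|_{s+1},\\
T_f(R)^2\lesssim R^{-1}B_{a_0}(f)+\min\{R^{-2}\|f\|_s\|f\|_{s+2},\|f\|_s^2\}.
\end{gather*}
The minimum is at most $R^{-2\gamma}\|f\|_s^{2-\gamma}\|f\|_{s+2}^\gamma$. Insert these bounds in
\[
N_\delta(f)^2\lesssim\delta^{2\bar s}\|f\|^2+\sum_{R\le1/\delta}(\delta R)^{2\bar s}T_f(R)^2 .
\]
As $1<2\gamma<2\bar s$, we get~\eqref{eq:N2} and the first bound in~\eqref{eq:N1}.

Finally, apply that bound and~\eqref{eq:first} to the Littlewood--Paley pieces of $\Ext f$, and sum using $\gamma>1/2$. This gives the second bound in~\eqref{eq:N1} and $\|U_{a,\tau}f-f\|^2\lesssim\tau\|f\|_{s+\gamma}^2$. The last claim follows by density.
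\end{proof}

For $f_\omega(x)=e^{-\lambda\theta\cdot x}e_\omega(x)$ we have $x\cdot\nabla_xf_\omega=(\lambda\partial_\lambda+\omega\cdot\nabla_\omega)f_\omega$. Hence
\begin{equation}\label{eq:exp}
B_a(f_\omega)=B_0(f_\omega)+2\lambda(\theta\cdot a)\|f_\omega\|^2,\qquad
B_0(f_\omega)\le(C+\lambda\partial_\lambda+\omega\cdot\nabla_\omega)\|f_\omega\|^2,
\end{equation}
where $C$ depends only on $K$. With $\lambda=0$, the divergence theorem and~\eqref{eq:N2} yield
\begin{equation}\label{eq:avg}
\int_{|\omega|\le R}B_{a_0}(e_\omega)\,d\omega\lesssim R^{2s+d},\qquad
\int_{|\omega|\le R}N_h(e_\omega)^2\,d\omega\lesssim R^{2s+d}\big(h+(hR)^{2\gamma}\big).
\end{equation}

We shall also apply our estimates to \emph{families} $f=(f_\omega)$ indexed by a finite measure space. Every squared seminorm and quadratic form is then integrated over the index. The estimates persist by the inequalities of Minkowski and H\"older.

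\begin{lemma}\label{lem:sat}
Let $f$ be a function or a family, possibly depending on $n$. Suppose that there are $C,c>0$ such that, for large $n$, $N_\delta(f)^2\le C\delta$ for all $\delta\le h^{1/2}$, and such that $\liminf_nh^{-1}M_f(th\theta)^2\ge ct$ for all $t>0$. Then for each $A>0$ and all large $n$,
\[
T_f(A/h)^2\asymp h/A\qquad\text{and}\qquad S_\CV(f)^2\asymp h,
\]
with constants independent of $A$.
\end{lemma}
\begin{proof}
Let $\delta=h/A$. Then $T_f(1/\delta)^2\le N_\delta(f)^2\le C\delta$. For $\varepsilon>0$ and large $n$,
\[
\tfrac12c\varepsilon\delta\le M_f(\varepsilon\delta\theta)^2\le\varepsilon^2N_\delta(f)^2+4T_f(1/\delta)^2 .
\]
The choice $\varepsilon=c/(4C)$ proves the first claim. Lemma~\ref{lem:super} gives $\|f-I_nf\|+S_\CV(f)\lesssim h^{1/2}$. Since $\widetilde{I_nf}(\omega)=\sum_ic_ie^{-\mathrm i\omega\cdot x_i}$, fact (F3) and Lemma~\ref{lem:basic}(c) give
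\begin{equation}\label{eq:tailI}
T_{I_nf}(A/h)^2\le C_AS_\CV(f)^2\ \ (A>0),\qquad T_{I_nf}(A/h)^2\asymp A^{-2\nu}S_\CV(f)^2\ \ (A\ge C_0).
\end{equation}
Thus $(h/A)^{1/2}\lesssim T_f(A/h)\lesssim h^{1/2}+C_A^{1/2}S_\CV(f)$. A small $A$ now gives $S_\CV(f)\gtrsim h^{1/2}$.
\end{proof}

The next lemma shows that the error is smaller away from the boundary. Let $D_r=\{x\in D:\dist(x,\partial D)>r\}$ and note that $|D\setminus D_r|\lesssim r$.

\begin{lemma}\label{lem:int}
Let $f\in H^{s+\gamma}(D)$, $v=f-I_nf$ and $h\le r\le1$. Then
\[
\|v\|_{L^2(D_{3r})}^2\lesssim h^{2s}(h/r)^\gamma\|v\|\,\Theta,\qquad\text{where}\quad \Theta=N_r(f)+r^\gamma\|f\|_{s+\gamma}.
\]
\end{lemma}
\begin{proof}
For functions on $\R^d$ put
\[
\aform(w,w')=\int\hat w\,\overline{\hat w'}\rho^{-1},\qquad \mathcal N_r(w)^2=\int\min\{1,r[\omega]\}^{2\bar s}|\hat w|^2\rho^{-1}.
\]
Then $\mathcal N_r(f^\sharp)=N_r(f)$ and $|\aform(w,w')|\lesssim\mathcal N_h(w)\tn{w'}$. Choose a real $\eta\in C_c^\infty(D_r)$ that equals one on $D_{3r}$ and satisfies $|\partial^\beta\eta|\lesssim r^{-|\beta|}$. Let $w=\Ext v$ and $\varphi=\eta^2w$, so that $\tn{\varphi}\lesssim\tn{w}\lesssim\|v\|$.

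The function $W=(I_nf)^\sharp-\Ext f+w$ vanishes on $D$, and $\mathcal N_r(W)\lesssim\Theta$ by Lemma~\ref{lem:super}. Since $\varphi$ vanishes at the observation locations, $\aform((I_nf)^\sharp,\varphi)=0$. Therefore
\[
\aform(w,\varphi)=\aform(W,\varphi)+\aform(\Ext f,\varphi),\qquad|\aform(\Ext f,\varphi)|\lesssim h^\gamma\|f\|_{s+\gamma}\|v\| .
\]
Let $\chi$ be a smooth function supported in $\{|x|<1/2\}$ with integral one and vanishing moments of orders $1,\dots,\lceil s\rceil$. Put $W_1=r^{-d}\chi(\cdot/r)*W$. Plancherel's theorem gives
\[
|\aform(W_1,\varphi)|\lesssim r^{-s}\mathcal N_r(W)\|\varphi\|_{L^2},\qquad\|W-W_1\|_{L^2}\lesssim r^s\mathcal N_r(W).
\]
The supports of $W-W_1$ and $\varphi$ are at least $r/2$ apart, and the kernel of the multiplier $1/\rho$ is $O(|z|^{-d-2s})$ off the origin. So $|\aform(W-W_1,\varphi)|\lesssim r^{-2s}\|W-W_1\|_{L^2}\|\varphi\|_{L^2}$ by Young's inequality. As $\|\varphi\|_{L^2}\lesssim h^s\|v\|$, we conclude that $|\aform(w,\varphi)|\lesssim(h/r)^\gamma\|v\|\Theta$.

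Next we claim that $|\aform(\eta w,\eta w)-\aform(w,\varphi)|\lesssim(h/r)\tn{w}^2$. Replacing $\kappa$ by $1/r$ changes $1/\rho$ by at most a multiple of
\[
r^{-1}(r^{-1}+|\omega|)^{2s-1}\le(h/r)(h^{-1}+|\omega|)^{2s}.
\]
After this replacement, rescale by $r$. The commutator $[(1-\Delta)^s,\eta(r\,\cdot)]$ is bounded from $H^{s-1/2}$ to $H^{1/2-s}$ uniformly in $r$, so it contributes the same weight. This proves the claim. Hence $\|\eta v\|^2\le\aform(\eta w,\eta w)\lesssim(h/r)^\gamma\|v\|\Theta$, and (F2) applied to $\eta v$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sup}}\label{sec:pfsup}

For $d=1$ the claim follows from (F2), Lemma~\ref{lem:super} and~\eqref{eq:N1}. Let $d\ge2$, so that $s>1$. We may assume that $n$ is large.

\emph{Step 1: a formula for the inner product.} Embed $\bar D$ in a large flat torus. Cutting off the Mat\'ern kernel at a large distance defines a classical elliptic pseudodifferential operator $P$ of order $-2s$ on the torus, with kernel $K$ on $D\times D$. Up to a smoothing operator it is a multiple of $(\kappa^2-\Delta)^{-s}$, so it has type $-s$ and factorisation index $-s$ in the sense of~\cite{Grubb15}. We use two results of that paper.

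First~\cite[Thm.~1.3]{Grubb15}, there is a classical operator $\Lambda$ of order $s$ whose adjoint maps $L^2(D)$ isomorphically onto the $H^{-s}$-distributions supported in $\bar D$. Moreover, $(\Lambda w)|_D$ depends only on $w|_D$, and $\Lambda$ induces isomorphisms $H^{s+k}(D)\to H^k(D)$ for $k\ge0$. Second~\cite[Thm.~4.4]{Grubb15}, the truncation $Q$ of $\Lambda P\Lambda^*$ to $D$ is elliptic of order zero in the Boutet de Monvel calculus, and has a parametrix of order and class zero in that calculus.

The $H^{-s}$-distributions supported in $\bar D$ form the dual of $H(K)$, and $P$ is the Riesz map onto $H(K)$. So $Q$ is invertible on $L^2(D)$, and $G=Q^{-1}$ satisfies
\begin{equation}\label{eq:inner}
\langle f,v\rangle=(G\Lambda f,\Lambda v)_{L^2(D)} .
\end{equation}
The operator $G$ differs from the parametrix by an operator with a smooth kernel. It is therefore the sum of a truncated pseudodifferential operator and a singular Green operator, both of order zero and the latter of class zero. Consequently $G$ is bounded on every $H^k(D)$, and off the diagonal its kernel satisfies
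\begin{equation}\label{eq:CZ}
|G(x,y)|+|x-y|\,|\nabla G(x,y)|\lesssim|x-y|^{-d}.
\end{equation}
For the Green part, \eqref{eq:CZ} follows by integrating the symbol-kernel estimates~\cite[Ch.~2]{Grubb96} over $\xi'\in\R^{d-1}$. In boundary coordinates with normal variables $t,t'$, these state that for every $N$,
\[
|\partial_{x'}^{\beta}\partial_{\xi'}^{\beta'}\partial_t^k\partial_{t'}^lg|\lesssim[\xi']^{1+k+l-|\beta'|}\big(1+(t+t')[\xi']\big)^{-N}.
\]

\emph{Step 2: almost orthogonality.} Let $\zeta_i=\zeta(\cdot/h-i)$, $i\in\mathbb Z^d$, be a smooth partition of unity subordinate to the cubes $\mathcal Q_i=hi+(-h,h)^d$. Keep only the cubes that meet $D$. Choose $z_i\in\mathcal Q_i\cap D$ and put $\delta_i=1+\dist(z_i,\partial D)/h$. Let $Z\subset H(K)$ be the space of functions vanishing at $x_1,\dots,x_n$, and let $Z_i$ consist of those that also vanish outside $\mathcal Q_i$. By~\eqref{eq:tn} and scaling,
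\begin{equation}\label{eq:split}
\sum_i\|\zeta_iv\|^2\lesssim\|v\|^2\qquad(v\in Z).
\end{equation}
Let $v\in Z_i$ have norm one. Multiplying $\Ext v$ by a cut-off gives an extension $w$ supported in the doubled cube, with $\tn{w}\lesssim1$ and hence $\|w\|_{L^1}\lesssim h^{s+d/2}$. Put $\psi=\Lambda w$. The kernel of $\Lambda$ is $O(|x-y|^{-d-s})$, so for $t\ge0$,
\begin{equation}\label{eq:mol}
\|\psi\|_{L^2(|x-z_i|\ge t)}\lesssim(1+t/h)^{-s-d/2},\qquad\|\psi\|_{L^1(|x-z_i|\ge t)}\lesssim h^{d/2}(1+t/h)^{-s}.
\end{equation}
The integral of $\psi$ over the torus is $(w,\Lambda^*1)=O(h^{s+d/2})$. With $\varepsilon=\min\{\nu,1\}<s$, it follows that for $r\ge h$,
\[
\Big|\int_{D\cap\{|x-z_i|<r\}}\psi\Big|\lesssim h^{d/2}\big(\delta_i^{-s}+(h/r)^s\big),\qquad\int|\psi|\,|x-z_i|^\varepsilon\lesssim h^{d/2+\varepsilon}.
\]
Let also $v'\in Z_j$ have norm one, and suppose that $r=|z_i-z_j|/4\ge h$. In~\eqref{eq:inner}, truncate $\Lambda v$ and $\Lambda v'$ to the balls of radius $r$ about $z_i$ and $z_j$. By~\eqref{eq:mol} this costs $O((h/r)^{d+\nu})$. Then replace the kernel of $G$ by its value at the two centres. By~\eqref{eq:CZ} this costs $O((h/r)^{d+\varepsilon})$. Hence
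\begin{equation}\label{eq:orth}
|\langle v,v'\rangle|\lesssim(1+|i-j|)^{-d}\delta_i^{-s}\delta_j^{-s}+(1+|i-j|)^{-d-\varepsilon}.
\end{equation}
This bound is trivial when $r<h$.

\emph{Step 3: inversion.} We combine an additive Schwarz iteration, as in~\cite{KY}, with Brandenburg's argument~\cite{Brandenburg,GL}. For a block operator $F=(F_{ij})$ on $\bigoplus_iZ_i$, define the submultiplicative norms
\[
|F|_b=\max_i\sum_j\|F_{ij}\|(1+|i-j|)^b .
\]
Fix $b=\varepsilon/2$. Let $J(v_i)_i=\sum_iv_i$ and $J'v=(\zeta_iv)_i$, so that $JJ'$ is the identity of $Z$. Since $s>1$ and $D$ is convex, $\sum_{|j-i|\le N}\delta_j^{-s}\lesssim N^{d-1}$. So~\eqref{eq:orth} gives $|J^*J|_b\lesssim1$, and $\|J\|\lesssim1$ by Schur's test. By~\eqref{eq:split}, $\|J'\|\lesssim1$, so $JJ^*$ is bounded below. Hence there are $\tau>0$ and $q\in(0,1)$, independent of $n$, with $\|1-\tau JJ^*\|\le q$.

Put $F=J'(1-\tau JJ^*)J=J'J(1-\tau J^*J)$. As $J'J$ is banded, $|F|_b\lesssim1$. Also $F^k=J'(1-\tau JJ^*)^kJ$, so $\|F^k\|\lesssim q^k$. Every block operator $H$ satisfies $|H^2|_b\le2|H|_0|H|_b$, and $|H|_0\lesssim N^d\|H\|+N^{-b}|H|_b$ for all $N\ge1$. Optimising in $N$ gives
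\[
|H^2|_b\lesssim\|H\|^\vartheta|H|_b^{2-\vartheta},\qquad\vartheta=\frac b{d+b}.
\]
Thus $u_k=q^{-2^k}|F^{2^k}|_b$ satisfies $u_{k+1}\le Cu_k^{2-\vartheta}$, whence $\log u_k\le C'(2-\vartheta)^k$. So $|F^{2^k}|_b\le1/2$ for some $k$ independent of $n$, and $\sum_{k\ge1}|F^k|_b\lesssim1$. The Neumann series for $(JJ^*)^{-1}$ gives $J'v=\tau(J'J+\sum_{k\ge1}F^k)J^*v$. Therefore
\begin{equation}\label{eq:stab}
\max_i\|\zeta_iv\|\lesssim\max_j\sup\{|\langle v,v'\rangle|:v'\in Z_j,\ \|v'\|=1\}\qquad(v\in Z).
\end{equation}

\emph{Step 4: conclusion.} Take $v=f-I_nf$, so that $\langle v,v'\rangle=\langle f,v'\rangle$ for $v'\in Z$. By~\eqref{eq:inner}, \eqref{eq:mol} and Agmon's inequality, the right side of~\eqref{eq:stab} is at most a multiple of
\[
h^{d/2}\|G\Lambda f\|_{L^\infty}\lesssim h^{d/2}\|G\Lambda f\|_0^{1/2}\|G\Lambda f\|_d^{1/2}\lesssim h^{d/2}\|f\|_s^{1/2}\|f\|_{s+d}^{1/2}.
\]
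Finally, $\|v\|_{L^\infty}\lesssim h^\nu\max_i\|\zeta_iv\|$ by (F2).\qed

\subsection{Proofs for Section~\ref{sec:mat}}\label{sec:pfmat}

We shall use the elementary bound
\begin{equation}\label{eq:sum}
\sum_{R\le1/h}R^{-2\nu_0}(hR)^{2s}\big(h+(hR)^{2\gamma}\big)^{1/p}\lesssim\Delta_n(p)\qquad(1\le p\le\infty).
\end{equation}
Indeed, the term $h$ contributes $h^{2s+1/p}\Sigma_n$, which for $p=\infty$ is the whole sum. For $p<\infty$ the other term contributes at most $h^{2\nu_0}+h^{2s+2\gamma/p}\log(e/h)$, and $2\gamma>1$.

If $\nu_0>s+1/2$, the embedding of $H(K_0)$ in $H^{s+\gamma}(D)$ is Hilbert--Schmidt. In that case we take a version of $X_0$ that is a Gaussian element of $H^{s+\gamma}(D)$.

\begin{proof}[Proof of Theorem~\ref{thm:cv}]
Write $S=S_\CV$. We must show that $S(X_0)^2$ has order $h^{2(\nu_0-s)}+h\asymp h^{-2s}\Delta_n(1)$. For the upper bound in expectation, use~\eqref{eq:spec}. The frequencies $|\omega|\le1/h$ are controlled by Lemma~\ref{lem:super}, \eqref{eq:avg} and~\eqref{eq:sum}, and the others by $S(e_\omega)\lesssim h^{-s}$. For $\nu_0\le s+1/2$ both lower bounds are given by~\eqref{eq:bulk}. Theorem~\ref{thm:est} covers $\nu_0<s$, and three cases remain.

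\emph{Case $s\le\nu_0<s+1/2$.} Apply~\eqref{eq:N1} and $N_h(f)\le\|f\|$ to Littlewood--Paley pieces. This gives $N_h(f)\lesssim h^{1/2}\log(e/h)\|f\|_{s+1/2}$. Since $\nu_0+d/2\ge s+1/2$, we get $\lambda_{\max}\lesssim h\log^2(e/h)$. The mean exceeds this by a power of $n$, so (F5) gives the strong law.

\emph{Case $\nu_0=s+1/2$.} Only the almost sure upper bound is missing. By~\eqref{eq:spec} there is an independent centred Gaussian process $Y$ such that both $X_0\pm Y$ have the law of a stationary process $X$ with spectral density $C\rho_0$. As $S$ is a seminorm, it suffices to treat $X$.

Write $X=\sum_RX_R$, where $X_R$ carries the frequencies $R\le[\omega]<2R$. By~\eqref{eq:avg}, $\E B_{a_0}(X_R)\lesssim R^{-1}$, so $\sum_RB_{a_0}(X_R)^{1/2}<\infty$ almost surely. The quadratic form $\|X_R\|_\alpha^2$ has mean $\lesssim R^{2(\alpha-\nu_0)}$ and largest eigenvalue $\lesssim R^{2(\alpha-\nu_0)-d}$. By (F5), almost surely $\|X_R\|_\alpha\lesssim R^{\alpha-\nu_0}$ for $\alpha\in\{s,s+2\}$. Lemma~\ref{lem:super} and~\eqref{eq:N2} now give, almost surely,
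\[
\sum_{R\le1/h}S(X_R)\lesssim h^{1/2}\sum_RB_{a_0}(X_R)^{1/2}+h^\gamma\sum_{R\le1/h}R^{\gamma-1/2}\lesssim h^{1/2}.
\]
By (F3), the covariance matrix of $X'=\sum_{R>1/h}X_R$ at $x_1,\dots,x_n$ has norm $\lesssim h^{2\nu_0}$. So (F5) and Lemma~\ref{lem:basic}(c) give $S(X')^2\lesssim nh^{2(\nu_0-\nu)}=h$ almost surely.

\emph{Case $\nu_0>s+1/2$.} Consider the continuous quadratic form $\mathcal B=B_{a_0}-B_0$ on $H^{s+\gamma}(D)$. If $\mathcal B(f)\ne0$, then Lemma~\ref{lem:dil} and the triangle inequality verify the hypotheses of Lemma~\ref{lem:sat}. Hence $S(f)^2\asymp h$ for large $n$. By~\eqref{eq:exp}, the function $f_*(x)=e^{-\theta\cdot x}$ has $\mathcal B(f_*)>0$. Write $X_0=\xi f_*+Y$, where $\xi$ is a non-degenerate normal variable independent of $Y$. Given $Y$, the variable $\mathcal B(X_0)$ is a polynomial of exact degree two in $\xi$, so it is almost surely non-zero. Thus $S(X_0)^2\aseq h$. Fatou's lemma gives the lower bound in expectation.
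\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mse}]
\emph{Part (a).} Let $R\le1/h$. By (F2), Lemma~\ref{lem:super}, \eqref{eq:avg} and~\eqref{eq:N1},
\[
\|m_R\|_{L^1}\lesssim R^d(hR)^{2s}\big(h+(hR)^{2\gamma}\big)\lesssim R^d(hR)^{2s+1},\qquad\|m_R\|_{L^\infty}\lesssim R^d(hR)^{2\nu+1}.
\]
Inserted in~\eqref{eq:dyadic}, these bounds settle the case $\nu_0<\nu+1/2+d/(2p)$. With~\eqref{eq:sum} they also settle $p=1$. In the other cases Theorem~\ref{thm:sup} gives $\|m_R\|_{L^\infty}\lesssim R^d(hR)^{2s}$, and~\eqref{eq:sum} applies again.

\emph{Part (c).} Take $r=h^{1/2}$. Lemmas~\ref{lem:super} and~\ref{lem:int} and estimate~\eqref{eq:N1}, applied to $X_0$, give
\[
\int_{D_{3r}}\MSE_n^*\lesssim h^{2s+1}(h/r)^{\gamma-1/2}.
\]
By H\"older's inequality and part (a), the $L^p$-norm of $\MSE_n^*$ over $D\setminus D_{3r}$ is $\lesssim r^{1/p-1}h^{2s+1}$. Both bounds are $o(h^{2s+1})$.

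\emph{Part (b).} By Lemma~\ref{lem:basic}(a), it suffices to prove that $\|\MSE_n^*\|_{L^p}\gtrsim h^{2s+1/p}\Sigma_n$ when $\nu_0\ge s$ and $n$ is large. Let $L$ be a large number, to be fixed in Step~2. The constants $C_1,C_2,C_3,C_4$ below do not depend on $L$; the others may.

\emph{Step 1: a test family.} Put $R_n=h^{-(2\gamma-1)/4}$. For $\lambda\in[L,L^2]$ let $f_\omega(x)=e^{-\lambda\theta\cdot x}e_\omega(x)$ and
\[
\Psi(\lambda)=\int_{|\omega|\le R_n}\|f_\omega\|^2\rho_0(\omega)\,d\omega\asymp\Sigma_n .
\]
Since $\theta\cdot x>0$ on $D$, multiplication by $e^{-t\theta\cdot x}$ has norm $O((1+t)^s)$ on $H^s(D)$ for $t\ge0$. Thus $\Psi(L^2)\le L^{4s+1}\Psi(L)$ for large $L$. By the mean value theorem in $\log\lambda$, we may choose $\lambda=\lambda_n\in[L,L^2]$ with $\lambda\Psi'(\lambda)\le(4s+1)\Psi(\lambda)$.

Let $f$ be the family $(f_\omega)_{|\omega|\le R_n}$ with the measure $\Psi^{-1}\rho_0\,d\omega$. Then $\|f\|=1$ and $\|f\|_{s+\alpha}\lesssim R_n^\alpha$ for $\alpha\ge0$. Integrate~\eqref{eq:exp} by parts in $\omega$. We have $|\operatorname{div}(\omega\rho_0)|\le(2\nu_0+2d)\rho_0$, and the boundary term is $O(R_n^{2(s-\nu_0)})=o(\Psi)$. Hence, for large $n$,
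\[
0\le B_0(f)\le C_1,\qquad B_a(f)=B_0(f)+2\lambda\,\theta\cdot a .
\]
For $\delta\le h^{1/2}$ we have $(\delta R_n)^{2\gamma}\le\delta$, so~\eqref{eq:N2} gives
\begin{equation}\label{eq:H1}
N_\delta(f)+\delta^\gamma\|f\|_{s+\gamma}\lesssim\delta^{1/2}.
\end{equation}
Fix $t>0$ and let $z=th(a-a')/|a-a'|$. Since $hR_n^2\to0$, equations~\eqref{eq:B} and~\eqref{eq:M} show that
\[
\frac{(B_a(f)^{1/2}-B_{a'}(f)^{1/2})^2}{|a-a'|}-o(1)\le\frac{M_f(z)^2}{th}\le\frac{(B_a(f)^{1/2}+B_{a'}(f)^{1/2})^2}{|a-a'|}+o(1).
\]
First take $a=a_0$ and $a'=0$. If $d\ge2$, also choose a unit vector $\theta'\perp\theta$ and take $a,a'=\lambda^{-1}\theta\pm(r_0/\lambda)^{1/2}\theta'$. These two points lie in the inscribed ball, and $B_a(f),B_{a'}(f)\le C_1+2$. For large $L$, each $t>0$ and large $n$, we obtain
\begin{equation}\label{eq:aniso}
M_f(th\theta)^2\ge\lambda\,th,\qquad M_f(th\theta')^2\le C_2\lambda^{1/2}\,th .
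\end{equation}
In particular, Lemma~\ref{lem:sat} applies to $f$.

\emph{Step 2: the error in $H(K)$.} Let $g=I_nf$ and $v=f-g$. We claim that $\|v\|^2\gtrsim h$. Suppose instead that $\|v\|^2=o(h)$ along a subsequence. Then $T_f-T_g$ and $M_f-M_g$ are uniformly $o(h^{1/2})$ along it. Lemma~\ref{lem:sat} and~\eqref{eq:tailI} imply $A^{-1}\asymp A^{-2\nu}$ for all $A\ge C_0$. So $\nu=1/2$, and therefore $d\ge2$.

In this case we use that $g$ is isotropic at high frequencies, whereas $f$ is not. Let $t\le\min\{1,1/C_0\}$. On the ball with centre $\pi\theta'/(th)$ and radius $1/(th)$ we have $|e^{\mathrm ith\theta'\cdot\omega}-1|\ge1$. So (F3) gives
\[
th|\mathsf c|^2\le C_3M_g(th\theta')^2 .
\]
In the other direction, apply (F3) to the dyadic shells in $|\omega|>1/h$. The frequencies $|\omega|\le1/h$ contribute at most $t^2N_h(g)^2\lesssim t^2h$. Thus
\[
M_g(th\theta)^2\le C_4\,th|\mathsf c|^2+Ct^2h .
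\]
With~\eqref{eq:aniso} these bounds yield $\lambda\le C_2C_3C_4\lambda^{1/2}+Ct+o(1)$. This is false if we fix $L$ large and then $t$ small. The claim is proved.

\emph{Step 3: the error in $L^2$.} By Lemma~\ref{lem:super}, \eqref{eq:tailI} and~\eqref{eq:H1}, we have $\|v\|^2\lesssim h$ and $T_v(A/h)^2\lesssim h(A^{-1}+A^{-2\nu})$ for all $A\ge C_0$. Fix $0<\varepsilon<\min\{\nu,1/2\}$. The extension $v^\sharp$ shows that
\[
\|v\|_{s+\varepsilon}^2\lesssim\int[\omega]^{2\varepsilon}|\tilde v|^2\rho\lesssim h^{1-2\varepsilon}.
\]
Step~2 and the interpolation inequality $\|v\|_s^{s+\varepsilon}\lesssim\|v\|_0^\varepsilon\|v\|_{s+\varepsilon}^s$ now give $\|v\|_0^2\gtrsim h^{2s+1}$.

\emph{Step 4: the error in $L^p$.} Let $m(x)=\Psi^{-1}\int_{|\omega|\le R_n}|v_\omega(x)|^2\rho_0\,d\omega$, so that $\int_Dm=\|v\|_0^2\gtrsim h^{2s+1}$. Lemma~\ref{lem:int} with $r=Ah$ and~\eqref{eq:H1} give $\int_{D_{3r}}m\lesssim A^{1/2-\gamma}h^{2s+1}$. For a large fixed $A$, at least half of the integral of $m$ therefore lies on $D\setminus D_{3r}$, a set of measure $O(h)$. H\"older's inequality gives $\|m\|_{L^p}\gtrsim h^{2s+1/p}$. Finally, multiplication by $e^{-\lambda\theta\cdot x}$ is bounded on $H(K_0)$, so~\eqref{eq:spec} gives $\MSE_n^*\gtrsim\Psi m\asymp\Sigma_nm$. This completes the proof.
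\end{proof}

\end{document}
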